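\documentclass[aps,12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\GeV{\,{\rm GeV}}
\def\TeV{\,{\rm TeV}}

\begin{document}

\title{\Large Closing the NSUSY funnel for every stop mixing angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs signal strengths alone cannot bound the lighter stop of Natural SUSY,
because stop mixing can cancel its contribution to $gg\to h$. We show that the
one-loop amplitudes for $gg\to h$ and $\bar B\to X_s\gamma$ together exclude an
ellipse-like region of the plane of stop masses, for every mixing angle and
either sign of $\mu X_t$. With present data, $\tan\beta\ge10$ and
$100\GeV\le|\mu|\le200\GeV$, a stop lighter than $150\,(200)\GeV$ requires the
other stop to be heavier than $2.2\,(1.3)\TeV$, however the stops decay. The same
Higgs data used alone give less than $0.4\TeV$. Neglecting $D$-terms, we also find
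the exact boundary of the allowed region, and show that stop mixing can no longer
lower the minimum fine-tuning. We extend the bound to finite wino and charged Higgs
masses and give its reach with future Higgs data.
\end{abstract}
\maketitle

\section{Introduction}

If Supersymmetry (SUSY) keeps the weak scale natural, stops and Higgsinos must be
light. Direct searches exclude much of this Natural SUSY (NSUSY) parameter space,
but they rely on assumptions about how the stops decay. Loop effects do not, and so
they set a floor on the stop masses that unusual decays cannot remove.

Espinosa, Grojean, Sanz and Trott \cite{EGST} mapped out this floor by fitting Higgs
signal strengths, $m_W$ and ${\rm Br}(\bar B\to X_s\gamma)$ at three fixed stop
mixing angles. They identified a ``funnel'' in which mixing cancels the stop
contribution to $gg\to h$, and in which the shift of $m_W$ is small as well. Because
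of it, their Higgs fit gives no lower limit on the lighter stop mass $m_1$ that is
independent of the heavier mass $m_2$. Along the funnel the mixing angle falls as
$m_t/m_2$, so their slices meet it only for $m_2$ below about $0.8\TeV$.

Fan and Reece \cite{FR} removed the choice of angle from the Higgs fit. They
compared the smallest mixing $X_t$ that the data require with the largest that given
eigenvalues permit, and found $m_2\gtrsim400\GeV$; see Ref.~\cite{EMRZ} for an
update. For a light stop this limit stays near $2m_t$ however precise the Higgs data
become. They reached $m_1\gtrsim100\GeV$ only by rejecting finely tuned
cancellations. It is also well known that $b\to s\gamma$ disfavours large mixing
when Higgsinos are light \cite{BDF,DGIPS,KRS}, and that the contributions to this
decay can cancel among themselves \cite{AV}. Closest to the present work, Fan, Reece
and Wang \cite{FRW} proposed $b\to s\gamma$ as a probe of the funnel (their ``blind
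spot'') and studied it for benchmark values of $X_t$.

What has been missing, to our knowledge, is a limit on $m_1$ that holds for all mixing
angles and allows for cancellations in both amplitudes at once. We derive such a limit
here. The key point is that the two Higgsino--stop terms in $b\to s\gamma$ are
integrals over the same positive weight. As a result they can cancel inside the funnel
only when $m_2$ is several times $|\mu|\tan\beta$. Our main result is
Eq.~(\ref{ellipse}), with the numerical limits in Table~\ref{tab:main}. All
numbers are evaluations of closed formulae, and no parameter scan is involved.

Section~\ref{sec:nsusy} fixes the framework and Section~\ref{sec:loops} puts the two
amplitudes in a convenient form. Section~\ref{sec:current} turns the data into a lower
and an upper bound on the mixing. In Section~\ref{sec:comb} we combine them, find the
exact boundary, and discuss fine-tuning and heavier states.
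Section~\ref{sec:proj} gives projections and Section~\ref{sec:concl} our conclusions.

\section{Natural SUSY}\label{sec:nsusy}

We adopt the minimal spectrum of Ref.~\cite{EGST}: two stops, the left-handed sbottom,
and Higgsinos of mass $|\mu|$. Parameters are real, flavour violation is minimal, and
$\tan\beta\ge1$. All other superpartners and the second Higgs doublet are decoupled
until Section~\ref{sec:heavy}. We do not require the stops to generate the Higgs mass.

In the basis $(\tilde t_L,\tilde t_R)$, and writing $X$ for $X_t$,
\be
{\cal M}^2=\begin{pmatrix} M_Q^2+m_t^2+D_L & m_tX\\ m_tX & M_U^2+m_t^2+D_R\end{pmatrix},
\ee
with $D_L=(\tfrac12-\tfrac23s_W^2)m_Z^2\cos2\beta$ and
$D_R=\tfrac23s_W^2m_Z^2\cos2\beta$. The eigenvalues are $m_1^2\le m_2^2$. We describe
the mixing by the right-handed fraction of the lighter stop,
$p=|\langle\tilde t_1|\tilde t_R\rangle|^2\in[0,1]$, so that
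\be
m_t|X|=\delta\,\sqrt{p(1-p)}\,,\qquad \delta\equiv m_2^2-m_1^2 .
\label{pdef}
\ee
Throughout we take $m_1\ge90\GeV$, which is roughly the reach of LEP, and
$m_{\tilde b}>m_h/2$, so that the Higgs cannot decay to squarks.

\section{Loop-Level Corrections in NSUSY}\label{sec:loops}

\subsection{Gluon fusion}

The $hgg$ coupling relative to its Standard Model (SM) value is
$\kappa_g=|1+N\Sigma|$, where \cite{EGST,Djouadi}
\be
\Sigma={\rm Tr}\big[g\,\phi({\cal M}^2)\big]+g_b\,\phi(m_{\tilde b}^2),\qquad
g=\begin{pmatrix} m_t^2+D_L & m_tX/2\\ m_tX/2 & m_t^2+D_R\end{pmatrix}.
\label{Sigma}
\ee
The sbottom coupling $g_b=m_b^2-(\tfrac12-\tfrac13s_W^2)m_Z^2\cos2\beta$ is positive.
For a heavy top at leading order $N=1/4$. The finite top mass, the bottom loop and the
QCD factor of Ref.~\cite{EGST} give ${\rm Re}\,N\simeq0.27$. The scalar triangle
function is
\be
\phi(m^2)=\frac{3\,(\arcsin^2\!\sqrt\tau-\tau)}{m^2\tau^2}
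=\int\frac{d\nu(u)}{m^2-u}\,,\qquad \tau=\frac{m_h^2}{4m^2}.
\label{phi}
\ee
Here $u=y_1y_2m_h^2$ and $d\nu=24\,y_1y_2\,dy_1dy_2$ on the triangle $y_i\ge0$,
$y_1+y_2\le1$. We only need that $\nu$ is a probability measure on
$0\le u\le m_h^2/4$.

\subsection{The dipole coefficients}

The Higgsino--stop loops give \cite{DGG,EGST}
\be
\Delta C_{7,8}=-\sum_{i=1,2}\left\{
|\langle\tilde t_i|\tilde t_R\rangle|^2\frac{m_t^2}{3s_\beta^2m_i^2}F^1_{7,8}(x_i)
\pm\langle\tilde t_i|\tilde t_L\rangle\langle\tilde t_R|\tilde t_i\rangle
\frac{m_t}{s_{2\beta}|\mu|}F^3_{7,8}(x_i)\right\},
\label{C78}
\ee
where $x_i=m_i^2/\mu^2$ and the sign follows that of $\mu$. The decay rate depends on
the combination $\Delta C\equiv\Delta C_7+\Delta C_8/4$, as we recall below. Define
\be
w(t)=(1-t)\Big(1-\frac t{12}\Big),\qquad \Delta_i=t\,m_i^2+(1-t)\mu^2,
\ee
and the positive integrals
\be
K_i=\int_0^1\!dt\,\frac{w}{\Delta_i},\qquad
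J_i=\int_0^1\!dt\,\frac{t\,w}{\Delta_i},\qquad
I=\int_0^1\!dt\,\frac{t\,w}{\Delta_1\Delta_2}=\frac{K_1-K_2}{\delta}.
\label{KJI}
\ee
These are Feynman-parameter integrals of the usual dipole type \cite{Leveille}. The
Appendix verifies that
\be
(F^3_7+\tfrac14F^3_8)(x_i)=\mu^2K_i,\qquad
(F^1_7+\tfrac14F^1_8)(x_i)=-\tfrac34m_i^2J_i .
\label{ident}
\ee
Inserting Eqs.~(\ref{pdef}) and (\ref{ident}) into Eq.~(\ref{C78}) gives
\be
\Delta C=\frac{m_t^2}{4s_\beta^2}
\Big[\,pJ_1+(1-p)J_2\;\pm\;2|\mu X|\tan\beta\;I\,\Big].
\label{DC}
\ee
The sign is set by that of $\mu X$, and we always allow both. No expansion in the
mixing angle, in mass ratios or in $1/\tan\beta$ has been made.

\section{Current Constraints on the Stop Mixing}\label{sec:current}

\subsection{Higgs signal strengths}

We summarize the Higgs data by an upper limit $\kappa_g\le1+r$. The Run 2
combinations of Ref.~\cite{Nature} give $\kappa_g=0.95\pm0.07$ (ATLAS) and
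$0.92\pm0.08$ (CMS). We use $r=0.10$, which lies above both $2\sigma$ limits. We have
not refitted the newer combinations \cite{Higgs26}, but our formulae hold for any $r$.
Since ${\rm Re}\,N\ge1/4$, the limit implies
\be
\Sigma\le4r=\frac{m_t^2}{m_*^2},\qquad m_*\equiv\frac{m_t}{2\sqrt r}.
\ee
With a running top mass $m_t=160\GeV$, one has $m_*=253\GeV$.

This forces a minimum amount of mixing, as Fan and Reece observed in the low-energy
limit \cite{FR}. We need a version that keeps the Higgs mass and the $D$-terms. Let
$c_D=0.88$, so that $m_t^2+D_{L,R}\ge c_Dm_t^2$ for all $\tan\beta$. Then
\be
X^2\;\ge\;c_D\Big(m_1^2+m_2^2-\frac{m_h^2}{2}\Big)-\frac{m_1^2m_2^2}{m_*^2}
\;\ge\;m_2^2\Big(c_D-\frac{m_1^2}{m_*^2}\Big).
\label{Xlow}
\ee

To derive this, set $a=m_1^2-u$ and $b=m_2^2-u$. The matrix $({\cal M}^2-u)^{-1}$ has
positive diagonal entries with sum $(a+b)/ab$, and off-diagonal entry $-m_tX/ab$.
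Dropping the positive sbottom term in Eq.~(\ref{Sigma}),
\be
\frac1{m_*^2}\ge\frac{\Sigma}{m_t^2}\ge\int d\nu(u)\,\frac{c_D(a+b)-X^2}{ab}.
\ee
Because $\nu$ is a probability measure, the integrand is at most $1/m_*^2$ for some
$u$. For that $u$ we have $X^2\ge c_D(a+b)-ab/m_*^2$. The first inequality in
Eq.~(\ref{Xlow}) follows from $0\le u\le m_h^2/4$, and the second from
$m_1^2\ge m_h^2/2$.

\subsection{\boldmath ${\rm Br}(\bar B\to X_s\gamma)$}

The recent analysis of Misiak {\it et al.}~\cite{Misiak} gives, for
$E_\gamma>1.6\GeV$,
\be
{\rm Br}\times10^4=(3.54\pm0.14)-8.51\,\Delta C_7-2.16\,\Delta C_8 ,
\ee
to be compared with the measured $3.49\pm0.19$. At $2\sigma$ this means
\be
-0.050\le\Delta C\le0.062 .
\label{window}
\ee
We use the wider window $|\Delta C|\le C=0.07$. It leaves room for terms quadratic in
$\Delta C$ and for our rounding of $2.16/8.51$ to $1/4$. The distant solution in which
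$C_7$ changes sign is excluded by $\bar B\to X_s\ell^+\ell^-$ \cite{GHM}.

Since $0<J_2\le J_1$, the first two terms in the bracket of Eq.~(\ref{DC}) sum to a
number between $0$ and $J_1$. For every $p$ and both signs we therefore have
\be
2|\mu X|\tan\beta\;I\le\epsilon+J_1,\qquad
\epsilon\equiv\frac{4s_\beta^2C}{m_t^2}\le1.094\times10^{-5}\GeV^{-2}.
\label{Xup}
\ee
The term $J_1$ accounts for the largest possible cancellation within the amplitude.

\section{Combining Constraints}\label{sec:comb}

\subsection{The excluded region}

Eliminating $X$ between Eqs.~(\ref{Xlow}) and (\ref{Xup}) gives our main result.
{\it Every spectrum that passes both constraints, whatever its mixing angle and the
sign of $\mu X$, satisfies}
\be
\boxed{\;\frac{m_1^2}{m_*^2}+\frac{m_2^2}{M_*^2}\ge c_D\,,\qquad
M_*=\frac{2|\mu|\tan\beta\;m_2^2\,I}{\epsilon+J_1}\;}
\label{ellipse}
\ee
For $m_2\gg m_1,|\mu|$ the scale $M_*$ tends to
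$2|\mu|\tan\beta\,K_1/(\epsilon+J_1)$. This is about $3\TeV$ for $\tan\beta=10$ and
varies slowly with $m_1$ and $\mu$, so the excluded region is close to an ellipse.

We want limits that hold over whole ranges of parameters. They follow from two
properties of the integrals:
\be
\ln I\ \text{is concave in}\ (\ln m_1,\ln m_2,\ln|\mu|),\qquad\qquad
J_1\le\frac1{6m_1|\mu|}.
\label{props}
\ee
For the first, change variable to $s=(1-t)/t$:
\be
I=\int_{-\infty}^{\infty}d\ln s\;
\frac{s^2\,(s+11/12)}{(1+s)^3\,(m_1^2+s\mu^2)(m_2^2+s\mu^2)}.
\ee
Each $-\ln(m_i^2+s\mu^2)$ is jointly concave in $(\ln m_i,\ln|\mu|,\ln s)$, being minus
the logarithm of a sum of exponentials. The function $\ln(s+11/12)-3\ln(1+s)$ is concave
in $\ln s$, since its second derivative is at most $(\frac{12}{11}-3)s/(1+s)^2$. The
integrand is thus log-concave. Pr\'ekopa's theorem \cite{Prekopa} states that
integrating a log-concave function over some of its variables leaves a log-concave
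function, which proves the claim.

For the second property, $w\le1-t$ gives
\be
m_1|\mu|J_1\le m_1|\mu|\int_0^1dt\,\frac{t(1-t)}{\Delta_1}
=\int d\ln s\;\frac{s^2\,m_1|\mu|}{(1+s)^3(m_1^2+s\mu^2)}.
\ee
By the same theorem, the right-hand side is log-concave in $\ln(m_1/|\mu|)$. It is also
even in this variable, as one sees from $t\to1-t$. Its maximum is therefore at
$m_1=|\mu|$, where it equals $1/6$.

Now define, for $m_1^2<c_Dm_*^2$,
\be
{\cal E}=\frac{2|\mu|\tan\beta\;m_2\,I\,\sqrt{c_D-m_1^2/m_*^2}}
{4C/m_t^2+1/(6m_1|\mu|)}.
\label{E}
\ee
By Eqs.~(\ref{ellipse}) and (\ref{props}), a point with ${\cal E}>1$ is excluded.
Moreover $\ln{\cal E}$ is a sum of functions concave in $(\ln m_1,\ln m_2,\ln|\mu|)$,
and it increases with $\tan\beta$. {\it Hence, if ${\cal E}>1$ at the vertices of a
polytope in these variables, the whole polytope is excluded at that $\tan\beta$ and
all larger values.}

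The first block of Table~\ref{tab:vert} in the Appendix lists six points $(m_1,m_2)$
with ${\cal E}>1$ at both $|\mu|=100$ and $200\GeV$. Their convex hull gives the limits
in Table~\ref{tab:main}. In particular, if both stops are below $1.3\TeV$, then both are
above $200\GeV$. The second block shows that for $\tan\beta\ge5$ a stop below $150\GeV$
still requires $m_2>1.0\TeV$.

\begin{table}[t]
\setlength{\tabcolsep}{9pt}
\begin{tabular}{l|cccc}
\hline\hline
$m_1$ at most (GeV) & 90 & 150 & 200 & 220\\ \hline
Lower limit on $m_2$, this work (TeV) & 2.9 & 2.2 & 1.3 & 0.8\\
Higgs data alone (TeV) & 0.34 & 0.35 & 0.37 & 0.37\\
\hline\hline
\end{tabular}
\caption{\it Limits for $r=0.10$, valid for all mixing angles, both signs of $\mu X$,
all $\tan\beta\ge10$ and all $100\GeV\le|\mu|\le200\GeV$. The last row is the criterion
of Ref.~\cite{FR}, $\delta^2\ge4m_t^2(m_1^2+m_2^2-m_1^2m_2^2/m_*^2)$, evaluated at the
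listed $m_1$ with the same $r$.}
\label{tab:main}
\end{table}

\subsection{The exact boundary}

Little is lost in Eq.~(\ref{ellipse}). To show this we drop the $D$-terms and the sbottom
and set $N=1/4$, and then solve the problem exactly. In this approximation
$\Sigma=m_t^2(\phi_1+\phi_2-X^2\psi)$, with $\phi_i=\phi(m_i^2)$ and
$\psi=(\phi_1-\phi_2)/\delta>0$. The Higgs limit reads
\be
X^2\ge X_H^2\equiv\frac{\phi_1+\phi_2-1/m_*^2}{\psi}.
\ee
Suppose that $X_H^2>0$, so that unmixed stops are excluded. If $2m_tX_H>\delta$, no
angle passes, which is the exclusion of Ref.~\cite{FR}. Otherwise the Higgs limit
is $p_-\le p\le p_+$, where $p_\pm=\frac12\big(1\pm\sqrt{1-4m_t^2X_H^2/\delta^2}\big)$.

{\it A mixing angle and a sign that pass both constraints exist only if}
\be
2|\mu|\tan\beta\;X_H\,I\le\epsilon+p_+J_1+p_-J_2 .
\label{exact}
\ee
{\it Equality is attained by an allowed spectrum. When $J_1\le\epsilon$, the condition
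is also sufficient.} By Eq.~(\ref{props}), $J_1\le\epsilon$ holds for
$m_1|\mu|\ge1.6\times10^4\GeV^2$ and $\tan\beta\ge10$.

To see this, write the bracket in Eq.~(\ref{DC}) as
\be
B_\pm(p)=pJ_1+(1-p)J_2\pm\frac{2|\mu|\tan\beta\;\delta\,I}{m_t}\sqrt{p(1-p)}.
\ee
Since $B_++B_->0$, either of the conditions $|B_\pm|\le\epsilon$ implies
$B_-\ge-\epsilon$. The function $B_-$ is convex, so on $[p_-,p_+]$ it is largest at an
endpoint. That endpoint is $p_+$, because $J_1\ge J_2$. Hence $B_-(p_+)\ge-\epsilon$ is
necessary, and this is Eq.~(\ref{exact}). Conversely, take $p=p_+$ and the lower sign.
Then $\kappa_g=1+r$, and Eq.~(\ref{exact}) gives $-\epsilon\le B_-(p_+)\le J_1$. This
lies in the allowed window if equality holds in Eq.~(\ref{exact}), or if
$J_1\le\epsilon$.

For $m_2\gg m_1\gg m_h/2$ we have $p_+\to1$ and $X_H^2\to m_2^2(1-m_1^2/m_*^2)$, so
Eq.~(\ref{exact}) becomes Eq.~(\ref{ellipse}) with $c_D=1$. The spectrum that is hardest
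to exclude has a mostly right-handed light stop, with the two terms in $b\to s\gamma$
interfering destructively. Keeping only the $\tan\beta$-enhanced term would miss this
case and overstate the limit.

\subsubsection{What remains of the funnel}

At the centre of the funnel $|X|\simeq m_2$ for large $m_2$. With a right-handed light
stop, both amplitudes then vanish together at
\be
m_2\simeq2|\mu|\tan\beta\,\frac{K_1}{J_1}>4|\mu|\tan\beta .
\ee
The inequality holds because $w/\Delta_1$ decreases with $t$, so that the mean value
$J_1/K_1$ of $t$ is below $1/2$. For $m_1=200\GeV$, $|\mu|=100\GeV$ and $\tan\beta=10$,
this double cancellation occurs near $m_2=8\TeV$.

With a left-handed light stop, $\Delta C$ falls as $1/m_2$ along the funnel. Any $m_1$
is thus allowed once $m_2$ is large enough. A limit on $m_1$ from these two observables
must therefore assume an upper limit on $m_2$, which is what naturalness supplies.

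\subsection{Fine-tuning}

Identifying $A_t$ with $X$, the tuning measure of Ref.~\cite{EGST} is $T-2m_t^2$ times a
constant and a logarithm of the mediation scale, where
\be
T=m_1^2+m_2^2+X^2 .
\ee
We work here in the low-energy limit used in Refs.~\cite{EGST,FR},
$\Sigma=m_t^2(S-X^2)/(m_1^2m_2^2)$ with $S=m_1^2+m_2^2$. With Higgs data alone the funnel
keeps $T$ small. For example, maximal mixing with $m_1=90\GeV$ and $m_2\simeq345\GeV$
gives $T\simeq9.6\,m_t^2$ even at $r=0.05$.

This is no longer possible. {\it For $0.05\le r\le0.10$, $\tan\beta\ge10$ and
$100\GeV\le|\mu|\le200\GeV$, the minimum of $T$ over all allowed spectra is}
\be
T_{\min}=m_t^2/r ,
\ee
{\it and it is attained by degenerate, unmixed stops.} Such stops, with mass
$\sqrt2\,m_*$, saturate the Higgs limit. They pass the flavour constraint because
$J_1<\epsilon$. It remains to exclude smaller $T$.

Use units in which $m_t=1$. Equation~(\ref{pdef}) gives $0<m_1^2m_2^2\le S^2/4-X^2$, so
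the Higgs limit implies
\be
S(1-rS)\le(1-4r)X^2 .
\label{tun}
\ee
Suppose $T<1/r$, that is, $1-rS>rX^2$. Then Eq.~(\ref{tun}) requires $X\ne0$ and
$S<1/r-4\le16$. Inserting $X^2<S^2/4$ in Eq.~(\ref{tun}) gives $S>4$. Therefore
\be
S(1-rS)-4(1-4r)=(S-4)(1-4r-rS)>0,
\ee
and Eq.~(\ref{tun}) yields $X^2>4$.

Restoring units, we have $|X|>2m_t$ and $m_2<4m_t$. Table~\ref{tab:main} then requires
$m_1>220\GeV$. Also $\Delta_1\Delta_2\le\frac14(\Delta_1+\Delta_2)^2$, so $I$ is at least
its value $\bar I$ at $m_1^2=m_2^2=8m_t^2$. The ratio of the left side of
Eq.~(\ref{Xup}) to its right side is then at least
\be
\frac{4|\mu|m_t\tan\beta\;\bar I}{4C/m_t^2+1/(6|\mu|\cdot220\GeV)} .
\ee
At $\tan\beta=10$ this equals $1.19$ for $|\mu|=100\GeV$ and $1.32$ for $|\mu|=200\GeV$.
It is log-concave in $\ln|\mu|$, so it exceeds one throughout the range. This contradicts
Eq.~(\ref{Xup}) and proves the claim.

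Hiding a light stop is in fact costly. By Table~\ref{tab:main} and Eq.~(\ref{Xlow}),
$m_1\le200\GeV$ requires $T>80\,m_t^2$, eight times the present minimum.

\subsection{Charged Higgs and wino contributions}\label{sec:heavy}

Since our limits reach the TeV scale, we check the effect of two states that were
decoupled above, taking one at a time.

A charged Higgs adds a negative term $-c_H$ to $\Delta C$. The one-loop formula
\cite{DGG} gives $c_H\le0.030$ for $m_{H^\pm}\ge1.1\TeV$ and $\tan\beta\ge10$. By
Eq.~(\ref{window}), the Higgsino part then lies between $-0.050$ and $0.092$. For the
lower sign in Eq.~(\ref{DC}), Eq.~(\ref{Xup}) still holds. For the upper sign all terms
add, so the enhanced term is at most $0.092$. Table~\ref{tab:main} used only that this
term is at most $C+m_t^2/(24m_1|\mu|)$, which is at least $0.094$ in the range of the
table. The table is therefore unchanged.

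Next let the wino have a finite mass $W=|M_2|\gg|\mu|$, and let the squarks $\tilde q$ of
the first two generations have a common mass $m_{\tilde q}\ge m_2$. The chargino mass
matrix is diagonalized by orthogonal matrices $U,V$, with eigenvalues $\chi_1,\chi_2$.
Write $\hat\mu=|\chi_1|$ and $\hat M=|\chi_2|$, so that $W\le\hat M\le W+\sqrt2m_W$.
Using Eq.~(\ref{ident}), the leading-order chargino amplitude in Eqs.~(20) and (30) of
Ref.~\cite{DGG} becomes
\begin{align}
\frac{4s_\beta^2}{m_t^2}\Delta C=\sum_{a=1,2}\Big\{&
\frac1{\rho^2}\Big[\sum_i\big(V_{a1}\langle\tilde t_i|\tilde t_L\rangle
-\rho V_{a2}\langle\tilde t_i|\tilde t_R\rangle\big)^2J_i^{(a)}
-V_{a1}^2J_{\tilde q}^{(a)}\Big]\nonumber\\
&+\frac{2\sqrt2\,m_Ws_\beta\tan\beta}{m_t^2}\,\chi_aU_{a2}V_{a1}
\Big[K_{\tilde q}^{(a)}-(1-p)K_1^{(a)}-pK_2^{(a)}\Big]\nonumber\\
&\pm2X\tan\beta\;\chi_aU_{a2}V_{a2}\,I^{(a)}\Big\}.
\label{full}
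\end{align}
Here $\rho=m_t/(\sqrt2s_\beta m_W)>1.4$, and the superscript $(a)$ means
$\mu\to\chi_a$. Integrals without a superscript are now evaluated at $\hat\mu$. In place
of Eq.~(\ref{Xup}) we find
\be
2\lambda\hat\mu|X|\tan\beta\;I\le\epsilon+\max\{J_1+\zeta K_2,\;J_2+\zeta K_1\}
+2\omega J_1+\frac{\zeta}{\hat\mu W}+\frac1{W^2},
\label{wino}
\ee
where
\be
\omega=\frac{\sqrt2m_W}{W-\hat\mu}<1,\qquad
\lambda=1-\omega^2\Big(1+\frac{\hat M}{\hat\mu}\Big),\qquad
\zeta=\frac{2\sqrt2\,m_W\,\omega\,\hat\mu\tan\beta}{m_t^2}.
\ee

To derive it, note that the wino components of the light chargino obey
$M_2V_{11}+\sqrt2m_Ws_\beta V_{12}=\chi_1U_{11}$ and
$M_2U_{11}+\sqrt2m_Wc_\beta U_{12}=\chi_1V_{11}$. Hence $|U_{11}|=|U_{22}|\le\omega$ and
$|V_{11}|=|V_{22}|\le\omega$. For the heavy chargino, $K^{(2)}\le1/\hat M^2$,
$J^{(2)}\le1/(2\hat M^2)$ and $I^{(2)}\le I$. Set $J_R=pJ_1+(1-p)J_2$ and
$K_L=(1-p)K_1+pK_2$.

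The first line of Eq.~(\ref{full}) is a difference of two positive terms. Each is at most
\be
\Big(\sqrt{J_R}+\frac\omega\rho\sqrt{J_1}\Big)^2+\frac{1+\rho^{-2}}{2W^2}
\le J_R+2\omega J_1+\frac1{W^2}.
\ee
The second line is at most $\zeta K_L+\zeta/(\hat\mu W)$ in magnitude, because
$K_{\tilde q}\le K_L$. The third is at least $2\lambda\hat\mu|X|\tan\beta\,I$ in
magnitude. Finally, $J_R+\zeta K_L$ is linear in $p$, so it is largest at $p=0$ or $p=1$.
This gives Eq.~(\ref{wino}).

The wino weakens the limits without removing them. Take $W=3\TeV$ and $\tan\beta=10$, with
$|X|$ at the first lower bound in Eq.~(\ref{Xlow}). For $\hat\mu=100\,(200)\GeV$, the left
side of Eq.~(\ref{wino}) exceeds the right side by a factor $1.23\,(1.07)$ at
$(m_1,m_2)=(150,1500)\GeV$, and by $1.22\,(1.05)$ at $(200,900)\GeV$. Both points remain
excluded for every mixing angle.

\section{Projections}\label{sec:proj}

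Better Higgs data increase $m_*$ and so widen the ellipse. We keep today's flavour window
and the ranges of $\mu$ and $\tan\beta$ in Table~\ref{tab:main}. The last two blocks of
Table~\ref{tab:vert}, with the $m_1=90\GeV$ points of the first block, give
\begin{align}
r=0.05:&\qquad m_1\le250\GeV\ \Rightarrow\ m_2>1.4\TeV,\\
r=0.01:&\qquad m_1\le400\GeV\ \Rightarrow\ m_2>1.1\TeV.
\end{align}
These values of $r$ are representative of the high-luminosity LHC and of an $e^+e^-$ Higgs
factory. Over the same ranges of $m_1$, the Higgs data alone would still allow
$m_2\simeq0.35\TeV$. Electroweak measurements at a Tera-$Z$ machine will provide a further
probe that does not rely on $\mu\tan\beta$ \cite{FRW,GSV}.

\section{Conclusions}\label{sec:concl}

A light stop can hide from gluon fusion only if $|X_t|$ is comparable to $m_2$. With light
Higgsinos, that much mixing generates a $b\to s\gamma$ amplitude that falls only as $1/m_2$
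and cannot be cancelled within minimal NSUSY until $m_2$ is several times $|\mu|\tan\beta$.
Equation~(\ref{ellipse}) makes this quantitative for all mixing angles. For stops below
$200\GeV$ it raises the angle-independent limit on $m_2$ from under $0.4\TeV$ to between
$1.3$ and $2.9\TeV$. Equation~(\ref{exact}) shows that the two observables cannot give much
more.

The inequalities are exact for the one-loop amplitudes, but the numerical limits carry the
uncertainty of that order. In particular, we have not resummed logarithms of $m_2/m_1$. The
two constraints are imposed separately at about $2\sigma$, not through a joint likelihood.
The limits weaken at small $\tan\beta$, and new sources of flavour or CP violation could
evade them. Direct searches are stronger for the decay modes they target, whereas the limits
found here apply to any decay mode.

\appendix*
\section{}

\subsection{Loop Functions}

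The functions in Eq.~(\ref{C78}) are \cite{DGG}, with $y=x-1$,
\begin{align}
F^1_7&=\frac{x(7-5x-8x^2)}{24y^3}+\frac{x^2(3x-2)}{4y^4}\ln x, &
F^1_8&=\frac{x(2+5x-x^2)}{8y^3}-\frac{3x^2}{4y^4}\ln x,\\
F^3_7&=\frac{5-7x}{6y^2}+\frac{x(3x-2)}{3y^3}\ln x, &
F^3_8&=\frac{1+x}{2y^2}-\frac{x}{y^3}\ln x .
\end{align}
The integrals $L_n=\int_0^1dt\,t^n/(1+yt)$ obey $L_0=(\ln x)/y$ and
$L_n=(1/n-L_{n-1})/y$. Substitution gives
\begin{align}
F^3_7&=L_0-\tfrac43L_1+\tfrac13L_2, & F^3_8&=L_1-L_2,\\
-\frac{4F^1_7}{3x}&=L_1-\tfrac43L_2+\tfrac13L_3, & -\frac{4F^1_8}{3x}&=L_2-L_3 .
\end{align}
Since $w=(1-\frac43t+\frac13t^2)+\frac14(t-t^2)$, this proves Eq.~(\ref{ident}).
Explicitly,
\be
\mu^2K_i=f(x_i),\qquad \mu^2J_i=\frac{35/72-f(x_i)}{x_i-1},\qquad
f(x)=\frac{23-25x}{24y^2}+\frac{x(12x-11)}{12y^3}\ln x .
\ee
For degenerate stops $\mu^4I=-f'(x)$, where
\be
-f'(x)=\frac{12x^2+2x-11}{12y^4}\ln x-\frac{49x-43}{24y^3}.
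\ee

\subsection{Inputs and Vertex Values}

We use $m_t=160\GeV$, $m_h=125\GeV$, $m_W=80.4\GeV$, $m_Z=91.2\GeV$, $s_W^2=0.23$,
$c_D=0.88$ and $C=0.07$. Table~\ref{tab:vert} lists ${\cal E}$ at every vertex used in the
text.

As an example, take $(m_1,m_2,|\mu|)=(200,1300,100)\GeV$, $r=0.10$ and $\tan\beta=10$. Then
$f(4)=0.2768$ and $f(169)=0.02453$, so $I=1.529\times10^{-11}\GeV^{-4}$. The square root in
Eq.~(\ref{E}) is $0.505$ and the denominator is $1.927\times10^{-5}\GeV^{-2}$. This gives
${\cal E}=1.04$.

\begin{table}[h]
\setlength{\tabcolsep}{8pt}
\begin{tabular}{cc|c|cc}
\hline\hline
$r$ & $\tan\beta$ & $(m_1,m_2)$ in GeV & $|\mu|=100\GeV$ & $|\mu|=200\GeV$\\ \hline
0.10 & 10 & (90, 90) & 10.4 & 5.9\\
 & & (220, 220) & 2.2 & 1.7\\
 & & (90, 2900) & 1.04 & 1.04\\
 & & (150, 2200) & 1.05 & 1.10\\
 & & (200, 1300) & 1.04 & 1.10\\
 & & (220, 800) & 1.03 & 1.06\\ \hline
0.10 & 5 & (90, 90) & 5.2 & 2.9\\
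 & & (150, 150) & 3.3 & 2.3\\
 & & (90, 1000) & 1.44 & 1.35\\
 & & (150, 1000) & 1.09 & 1.08\\ \hline
0.05 & 10 & (250, 250) & 3.3 & 2.8\\
 & & (250, 1400) & 1.04 & 1.15\\ \hline
0.01 & 10 & (400, 400) & 2.1 & 2.0\\
 & & (400, 1100) & 1.07 & 1.22\\
\hline\hline
\end{tabular}
\caption{\it Values of ${\cal E}$, Eq.~(\ref{E}). At a fixed point, ${\cal E}$ grows as $r$
decreases.}
\label{tab:vert}
\end{table}

\end{document}
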